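# Exact inference of Hopfield patterns from equilibrium data with the optimal number of samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many equilibrium configurations of a Hopfield model are needed to recover all of its binary patterns without a single error. For $N$ spins, any fixed inverse temperature $\beta\neq1$ and $(\log N)^3\le P\le \sqrt N/(\log N)^3$ patterns, we prove that there is a sharp threshold of order $N\log N$, and we compute its constant. Above the threshold a polynomial-time algorithm succeeds, and below it every method fails. At low temperature the data visit only one pattern, and the other $P-1$ are obtained from the thermal fluctuations around it. We also find the sharp threshold, of order $P\log N$, for datasets in which all retrieval states are equally represented.

---

An inverse Ising problem asks for the interactions of a spin system, given a set of its configurations [1]. The Hopfield model [2] is a standard benchmark, because its couplings are built from hidden binary patterns and its low-temperature measure splits into many states. Mean-field, message-passing and pseudo-likelihood methods estimate its couplings [3–5]. Finding the patterns is a further problem, since the couplings are invariant under rotations in pattern space.

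Decelle, Hwang, Rocchi and Tantari [6] addressed this problem with Thouless–Anderson–Palmer (TAP) equations. Their simulations recover the patterns in the retrieval phase, from data in which the states are equally sampled. Replica calculations locate the onset of learning for a fixed number of patterns [3,7,8], and Sessak [9] studied an unvisited pattern when $P=2$. Variational autoencoders have recently recovered the patterns of small systems numerically, on both sides of the transition [10].

Rigorous results cover neighbouring questions. For an Ising model with two blocks, the order of the sample size needed for exact recovery is known [11]. Low-rank Ising models can be learned in total variation, with a sample bound exponential in the rank [12]. A coupling matrix that is known exactly can be factorized into sign vectors up to rank of order $\sqrt N$ [13]. To our knowledge, no exact-recovery threshold is known for a growing number of Hopfield patterns.

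Here we obtain this threshold in both phases, together with an efficient algorithm that attains it.

The teacher draws independent uniform patterns $\zeta^1,\dots,\zeta^P\in\{\pm1\}^N$, which form the columns of a matrix $X$. The student knows $\beta$ and $P$, and receives $M$ independent samples $s^1,\dots,s^M$ from
$$G(s)\propto\exp\Big(\frac{\beta}{2N}|X^{\mathsf T}s|^2\Big).$$
*Exact recovery* means returning $X$ up to the order and the signs of its columns. Let $m$ be the largest solution of $m=\tanh\beta m$, and set
$$q=m^2,\qquad b=\beta(1-q).$$
For $\beta\ne1$ one has $b<1$. Throughout, $N\to\infty$ and
$$(\log N)^3\le P\le \sqrt N/(\log N)^3. \tag{1}$$

**Theorem 1.** *Fix $\beta>0$ with $\beta\neq1$, fix $0<\varepsilon<1$, and let*
$$M_*=\frac{2(1-b)}{b^2}\,N\,\max\Big\{(1-q)\log(NP),\ \log N+\tfrac12\log P\Big\}. \tag{2}$$
*If $M\ge(1+\varepsilon)M_*$, a randomized polynomial-time algorithm achieves exact recovery with probability tending to one. If $M\le(1-\varepsilon)M_*$, the success probability of every estimator tends to zero.*

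In the paramagnetic phase the threshold is $2(1-\beta)\beta^{-2}N\log(NP)$. Perfect reconstruction is therefore not confined to the retrieval phase.

For $\beta>1$, the Gibbs measure is carried by a single pair of opposite retrieval states, as shown by Bovier and Mason [14]. Appendix A proves the quantitative version that we need: all other states together have weight at most $\exp(-c\sqrt P/\log P)$. A polynomial number of samples thus forms only one pair of clusters. Theorem 1 nevertheless recovers all the patterns.

The two terms in Eq. (2) correspond to two kinds of error. The first is a wrong entry in one pattern. The second is a pair of wrong entries in the same pattern, which together leave its overlap with the visited pattern unchanged. For $P=N^\theta$ the two mechanisms exchange roles at $q=\theta/(2+2\theta)$, so the threshold has a kink inside the retrieval phase.

We now describe the algorithm. Put
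$$v=\frac{1-q}{1-b},\qquad \kappa=bv,\qquad \chi=\frac m{\sqrt{1-q}}.$$
A bar denotes an average over the samples. To simplify notation we take $N$ even and split the sites into halves $I$ and $I'$.

1. If $\beta>1$, multiply each sample by the sign of its overlap with the first sample. Let $K$ be the empirical covariance matrix with its diagonal set to zero.

2. Let the columns of $V$ be the top $P$ orthonormal eigenvectors of $K_{II}$. Put $U_0=\sqrt{2N}\,\kappa^{-1}K_{I'I}V$ and $U=U_0(2U_0^{\mathsf T}U_0/N)^{-1/2}$. From the rows $U_i$ form the symmetric tensor
$$T_{\mu\nu\mu'\nu'}=\tfrac12\big(\delta_{\mu\nu}\delta_{\mu'\nu'}+\delta_{\mu\mu'}\delta_{\nu\nu'}+\delta_{\mu\nu'}\delta_{\nu\mu'}\big)-\frac1N\sum_{i\in I'}U_{i\mu}U_{i\nu}U_{i\mu'}U_{i\nu'}.$$

3. Repeat the following $P$ times. Extract one component $\hat w$ of $T$ (Appendix B). Set $y=\operatorname{sgn}(K_{\cdot I'}U\hat w)$, and apply the parallel update $y\leftarrow\operatorname{sgn}(Ky)$ a total of $\lceil\log N\rceil+1$ times. Store $y$ as a column of a matrix $Y$, and subtract $(2U^{\mathsf T}y_{I'}/N)^{\otimes4}$ from $T$.

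4. If $\beta<1$, return $Y$. Otherwise, replace the column with the largest absolute overlap with $\bar s$ by $\operatorname{sgn}\bar s$, and label it $1$. With $h^Y_j(s)=N^{-1}\sum_{k\ne j}(YY^{\mathsf T})_{jk}s_k$, compute
$$\psi_\mu(Y)=\frac1{b\sqrt{1-q}}\sum_jY_{j\mu}\,\overline{\big(s_j-\tanh\beta h_j^Y\big)},$$
$$\Lambda_{i\mu}(Y)=\kappa^{-1}Y_{i\mu}(KY)_{i\mu}+\chi^2+\chi\,Y_{i\mu}Y_{i1}\,\psi_\mu(Y). \tag{3}$$
In each column $\mu\ne1$, flip the entry with the smallest $\Lambda_{i\mu}$ if this value is negative. Return the result.

Fourth cumulants are the classical way to fix a rotation in independent component analysis [15], and we decompose $T$ with the method of Schramm and Steurer [16]. Following a rough estimate by a local correction is familiar from community detection [17]. Appendix B shows that Step 3 leaves no error if $\beta<1$, and at most one error per pattern if $\beta>1$. Appendix C shows that Step 4 removes this error, using Callen's identity [18] to avoid computing a partition function. The lower bound is proved in Appendix D.

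The experiments of Ref. [6] use datasets with all states equally sampled. Our estimates also settle this version of the problem (Appendix E).

**Theorem 2.** *Fix $\beta>1$ and $0<\varepsilon<1$, and assume Eq. (1). For each $\mu$, draw $n$ independent samples from $G$ conditioned on $\zeta^\mu\cdot s\ge mN/2$, and hide the labels $\mu$. Let*
$$n_*=\frac{2\log(NP)}{|\log(1-q)|}.$$
*If $n=\lceil(1+\varepsilon)n_*\rceil$, clustering followed by a majority vote achieves exact recovery with probability tending to one. If $n\le(1-\varepsilon)n_*$, the success probability of every estimator tends to zero.*

For the values $N=1000$, $P=20$, $\beta=2$ of Ref. [6], this asymptotic formula gives $n_*\approx8$. That work reports recovery with ten samples per state.

In summary, we have found the optimal number of samples for exact inference of Hopfield patterns, and shown that it is attained in polynomial time. Equilibrium data require order $N\log N$ samples in both phases, while equally sampled states require order $P\log N$. The results are asymptotic. They do not cover $\beta=1$ or loads outside Eq. (1), in particular $P$ proportional to $N$.

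## Appendix A: Structure of the equilibrium measure

We write
$$\ell=\log N,\qquad R=\sqrt{P\ell},\qquad \rho=R/\sqrt N,\qquad \eta=\rho R=\sqrt N\rho^2 .$$
By Eq. (1), $\sqrt P\rho\le\eta\le\ell^{-2}$. Constants $c,C>0$ depend only on $\beta$ and $\varepsilon$. Errors of vectors and matrices are measured in the Euclidean and operator norms, uniformly in all indices. "W.h.p." means with probability $1-o(1)$. "W.o.p." means with probability $1-O(N^{-20})$, which is enough for all union bounds below.

Let $x_i$ be the rows of $X$, let $Q=X^{\mathsf T}X/N$, and let $g_{\mu\nu}=\zeta^\mu\cdot\zeta^\nu/\sqrt N$ for $\mu\neq\nu$, with $g_{\mu\mu}=0$. W.h.p. the patterns have the following properties.

* **(P1)** For $H=I,I'$ we have $\|2X_H^{\mathsf T}X_H/N-\mathbb 1\|\le\rho$. Hence $\|Q-\mathbb 1\|\le\rho$.
* **(P2)** For $H=I,I'$ and every symmetric $F$ with $\|F\|_{\rm F}=1$, the numbers $x_i^{\mathsf T}Fx_i$, $i\in H$, have mean $\operatorname{tr}F+O(\eta)$ and variance $2\sum_{\mu\ne\nu}F_{\mu\nu}^2+O(\eta)$.
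* **(P3)** For all $i,\mu,\nu$,
$$|g_{\mu\nu}|\le C\sqrt\ell,\qquad \frac P2\le\sum_\nu g_{\mu\nu}^2\le2P,\qquad \Big|\sum_\nu x_{i\nu}g_{\mu\nu}\Big|\le CR.$$
For each $\mu$, at least $cP/\ell$ indices $\nu\ne\mu$ satisfy $|g_{\mu\nu}|\le1/\ell$.

Property (P1) is the standard singular value bound [19]. Property (P2) is the matrix Chernoff inequality [20] for the isotropic vectors $(1,(x_{i\mu}x_{i\nu})_{\mu<\nu})$, whose squared length is at most $P^2$. Property (P3) follows from scalar concentration, because for fixed $\mu$ the entrywise products $\zeta^\mu\zeta^\nu$, $\nu\ne\mu$, are independent and uniform.

By (P2) and Cauchy–Schwarz, for all unit vectors $w$ and all sets $S$ of sites,
$$\sum_i(x_i\cdot w)^4\le CN,\qquad \|X_S\|^2\le C\sqrt{N|S|}. \tag{A1}$$

Set $\gamma=\sqrt{\beta/N}$ and introduce the hidden vector $z=\gamma X^{\mathsf T}s+\xi$, where $\xi$ is an independent standard Gaussian vector. Given $z$, the spins are independent with means $t_i=\tanh(\gamma x_i\cdot z)$. The density of $z$ is proportional to $e^{\Phi}$, where
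$$\Phi(z)=-|z|^2/2+\sum_i\log\cosh(\gamma x_i\cdot z).$$
Call the points $\pm z^\mu=\pm\sqrt{\beta N}\,m\,e_\mu$ *centres*. For $\beta<1$ they all equal $0$. The value of $\Phi$ is the same at all centres, and
$$\nabla\Phi(z^\mu)=\sqrt\beta\,m\,(g_{\mu\nu})_\nu,\qquad \big\|\nabla^2\Phi(z^\mu+\delta)+(1-b)\mathbb 1\big\|\le C\big(\rho+|\delta|/\sqrt N\big). \tag{A2}$$
Indeed, $-\nabla^2\Phi=\mathbb 1-\gamma^2\sum_i(1-t_i^2)x_ix_i^{\mathsf T}$ and $|t_i^2-q|\le\gamma|x_i\cdot\delta|$. By Eq. (A1), $\sum_i|x_i\cdot\delta|(x_i\cdot w)^2\le CN|\delta|$ for unit $w$.

For $\beta>1$ we use the localization theorem of Ref. [21]. It states that if $P/N\to0$, then for each $\varepsilon_0>0$, w.h.p. the Gibbs probability that $X^{\mathsf T}s/N$ is farther than $\varepsilon_0$ from all points $\pm me_\mu$ is at most $e^{-c(\varepsilon_0)N}$. The same then holds for $z/\sqrt{\beta N}$. We choose $\varepsilon_0$ so small that, by Eq. (A2), $\Phi$ is strongly concave on the corresponding balls. For $\beta<1$, $\Phi$ is strongly concave everywhere, since $-\nabla^2\Phi\succeq\mathbb 1-\beta Q$.

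In both cases $|\nabla\Phi(z^\mu)|=O(\sqrt P)=o(R)$. In the region of concavity we therefore have $\Phi(z^\mu+\delta)\le\Phi(z^\mu)-c|\delta|^2$ once $|\delta|\ge R$. The integral of $e^\Phi$ over $|\delta|\le R$ is at least $C^{-P}e^{\Phi(z^\mu)}$. Thus $z$ lies within distance $R$ of a centre, except with probability $e^{-cR^2}$.

A *state* is the joint law of $(z,s)$ conditioned on one of these balls of radius $R$. We describe the state at $z^1$, and the others follow by relabelling and reflection. Denote its average by $\langle\cdot\rangle$, and write $\tilde f=f-\langle f\rangle$. Define
$$u_\mu=\frac{\zeta^\mu\cdot s}{\sqrt N},\qquad A_{i\mu}=\frac{\zeta_i^\mu\tilde s_i\tilde u_\mu}{\sqrt{(1-q)v}},\qquad B_\mu=\frac{\tilde u_\mu}{\sqrt v}.$$

**Lemma 1.** *In this state the following hold.*

*(a) The vector $\tilde s$ is sub-Gaussian with constant $C$. W.o.p., $t_i=m\zeta_i^1+O(\rho)$ for all $i$.*

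*(b) $\operatorname{Cov}s=(1-q)\mathbb 1+\kappa XX^{\mathsf T}/N+O(\rho)$, and $((\operatorname{Cov}s)\zeta^\mu)_i=v\zeta_i^\mu+O(\eta)$.*

*(c) $\langle u_\mu\rangle=O(|g_{1\mu}|+\eta)$ for $\mu\neq1$.*

*(d) The variables $A_{i\mu}$ and $B_\mu$ have bounded sub-Gaussian norms. Their joint covariance matrix is the identity up to $o(1)$ in each entry.*

*Proof.* The law of $z$ is strongly log-concave on a convex set. Hence $\operatorname{Var}f\le C\langle|\nabla f|^2\rangle$, and Lipschitz functions of $z$ are sub-Gaussian [22].

Put $\delta=z-z^1$. By Eq. (A2), $\nabla\Phi(z)=\nabla\Phi(z^1)-(1-b)\delta+\mathcal R(z)$, where $\mathcal R$ is $C\rho$-Lipschitz on the ball and vanishes at $z^1$. Integration by parts gives $\langle\nabla\Phi\rangle=0$ and $\operatorname{Cov}(z,\nabla\Phi)=-\mathbb 1$, up to boundary terms of size $e^{-cR^2}$. Therefore
$$(1-b)\langle\delta\rangle=\nabla\Phi(z^1)+O(\eta),\qquad(1-b)\operatorname{Cov}z=\mathbb 1+O(\rho). \tag{A3}$$

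Let $\theta_i=\gamma x_i\cdot\delta$. Its mean is $O(\rho)$ by Eq. (A3) and (P3), and its Lipschitz constant is $\gamma\sqrt P$. So $\max_i|\theta_i|\le C\rho$, both w.o.p. and in $L^4$. Expand
$$t_i=m\zeta_i^1+(1-q)\theta_i+r_i,\qquad |r_i|\le C\theta_i^2. \tag{A4}$$
For a unit vector $w$, the variable $w\cdot(s-t)$ is sub-Gaussian given $z$, and $w\cdot t$ is $C$-Lipschitz in $z$. This proves (a).

The gradient of $w\cdot r$ has norm at most $C\max_i|\theta_i|$, so $\operatorname{Var}(w\cdot r)\le C\rho^2$. We also have
$$\operatorname{Cov}s=\operatorname{diag}\langle1-t_i^2\rangle+\operatorname{Cov}t,\qquad (1-q)^2\gamma^2/(1-b)=\kappa/N.$$
With Eq. (A3), this gives the first part of (b).

In $\operatorname{Cov}(t_i,\zeta^\mu\cdot t)$, the linear terms of Eq. (A4) contribute
$$\kappa\,x_i^{\mathsf T}(\mathbb 1+O(\rho))Qe_\mu=\kappa\zeta_i^\mu+O(\sqrt P\rho).$$
By Cauchy–Schwarz, the remaining terms satisfy
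$$\operatorname{Cov}(r_i,\zeta^\mu\cdot t)=O(\rho^2\sqrt N),\qquad \operatorname{Cov}(\theta_i,\zeta^\mu\cdot r)=O(\sqrt P\rho).$$
Since $1-q+\kappa=v$, the second part of (b) follows.

Equation (A4) gives $\langle u_\mu\rangle=mg_{1\mu}+(1-q)\sqrt\beta\,(Q\langle\delta\rangle)_\mu+O(\eta)$. Now (c) follows from Eq. (A3).

For (d), the norm bounds follow from (a), and (b) gives $\langle\tilde u_\mu\tilde u_\nu\rangle=v\delta_{\mu\nu}+o(1)$. Deleting the spins $i,j$ from $\tilde u_\mu$ and $\tilde u_\nu$ changes them by $O(N^{-1/2})$. After this deletion, condition on $z$ and on the other spins. This yields
$$\langle\tilde s_i\tilde s_j\tilde u_\mu\tilde u_\nu\rangle=(1-q)v\,\delta_{ij}\delta_{\mu\nu}+o(1),\qquad\langle\tilde s_i\tilde u_\mu\tilde u_\nu\rangle=o(1),\qquad \langle\tilde s_i\tilde u_\mu\rangle=o(1).$$
These are the required covariances. ∎

**Lemma 2.** *Let $\beta>1$ and $\lambda=\sqrt P/\log P$. W.h.p., one pair of opposite states has total weight at least $1-e^{-c\lambda}$.*

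*Proof.* Let $E_\mu=\sum_{\nu\ne\mu}(g_{\mu\nu}^2-1)$. By Eq. (A2) and Gaussian integration, the weight $W_\mu$ of the state at $z^\mu$ satisfies
$$\log W_\mu=\text{const}+\frac{\beta q}{2(1-b)}E_\mu+O(1+\rho R^2). \tag{A5}$$
The error is $o(\lambda)$, and $\lambda\gg\ell$, both by Eq. (1). It therefore suffices to show that the largest $E_\mu$ exceeds all the others by $\lambda$.

Define probabilities $p_\mu\propto e^{E_\mu/\lambda}$. Let $\Delta_{i\nu}f$ be $f$ minus its value after flipping the entry $x_{i\nu}$. Each $E_\mu$ is a homogeneous multilinear polynomial of degree four in the entries of $X$. The Fourier expansion on the cube then gives
$$16\,\mathbb E\sum_\mu p_\mu E_\mu=\mathbb E\sum_{i,\nu}\sum_\mu(\Delta_{i\nu}E_\mu)(\Delta_{i\nu}p_\mu). \tag{A6}$$
Each $E_\mu$ is a sum of $P-1$ independent centred sub-exponential variables. Hence the left side is at most $16\,\mathbb E\max_\mu E_\mu\le C\sqrt{P\log P}$.

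Interpolate linearly between the two values of the vector $(E_\mu)_\mu$. The inner sum on the right of Eq. (A6) equals $\lambda^{-1}$ times the variance of $(\Delta_{i\nu}E_\mu)_\mu$ under the interpolated probabilities, averaged along the path. In particular, it is nonnegative for every $X$. For $\mu\ne\nu$,
$$\Delta_{i\nu}E_\mu=\frac{4g_{\mu\nu}x_{i\mu}x_{i\nu}}{\sqrt N}-\frac4N,\qquad\Delta_{i\nu}E_\nu=\sum_{\mu\ne\nu}\Delta_{i\nu}E_\mu.$$
Under (P3) all these differences are $o(1)$, so the interpolated probabilities are at least $cp_\mu$. The inner sum is then at least
$$\frac c\lambda\,p_\nu\sum_{\mu\ne\nu}p_\mu\big(\Delta_{i\nu}E_\nu-\Delta_{i\nu}E_\mu\big)^2.$$
Let $g'$ be the vector $(g_{\mu'\nu})_{\mu'}$ with its entry $\mu$ set to zero. By (P1) and (P3),
$$\Big(\sum_i(\Delta_{i\nu}E_\nu-\Delta_{i\nu}E_\mu)^2\Big)^{1/2}\ge\frac{4|Xg'|-4P}{\sqrt N}\ge c\sqrt P.$$
Equation (A6) now gives
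$$\mathbb E\Big[1-\sum_\nu p_\nu^2\Big]\le o(1)+\frac{C\lambda\sqrt{P\log P}}{P}=o(1).$$
So w.h.p. some $p_\mu$ exceeds $0.9$, which implies the required gap. ∎

In Appendices B–D we fix patterns with all these properties and label the dominant pattern $1$. Since $\lambda\gg\ell$, the dataset can be coupled w.h.p. to independent samples from $\langle\cdot\rangle$, multiplied by independent random signs if $\beta>1$. Two samples from this state have overlap $N(q+o(1))$ w.o.p. Step 1 therefore removes the signs, up to a global sign that does not affect the output. From now on the samples are drawn from $\langle\cdot\rangle$.

## Appendix B: Recovery up to one error per pattern

Extra samples can be discarded, so we take $M=\lceil(1+\varepsilon)M_*\rceil$, which is of order $N\ell$. Put
$$\tau=\frac{Mb^2}{2(1-b)N},\qquad \iota=\ell^{-1/2},\qquad\sigma_{i\mu}=\zeta_i^\mu\zeta_i^1,$$
$$\alpha_{i\mu}=\sqrt{\frac M{2\tau}}\,\big(\overline{A_{i\mu}}-\langle A_{i\mu}\rangle\big),\qquad\omega_\mu=\sqrt{\frac M{2\tau}}\ \overline{B_\mu}.$$

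By Lemma 1(a), the empirical covariance $\hat C$ is within $O(\sqrt{N/M})=O(\iota)$ of $\operatorname{Cov}s$ w.o.p. [19]. Its diagonal entries are $1-q+O(\iota)$. Moreover,
$$(\hat C\zeta^\mu)_i=\sqrt N\,\big(\overline{\tilde s_i\tilde u_\mu}-\overline{\tilde s_i}\ \overline{\tilde u_\mu}\big),$$
and the last product is $O(\ell/M)$. Lemma 1(b) therefore gives
$$K=\kappa XX^{\mathsf T}/N+O(\iota),\qquad\kappa^{-1}\zeta_i^\mu(K\zeta^\mu)_i=1+\alpha_{i\mu}+o(1). \tag{B1}$$

Consider a linear combination of at most two of the variables $\alpha_{i\mu},\omega_\mu$, with a fixed coefficient vector of length $k$. By Lemma 1(d) and Bernstein's inequality, for fixed $y>0$ it falls below $-y$ with probability at most $\exp[-(1-o(1))\tau y^2/k^2]$. We have $1+\chi^2=1/(1-q)$, and Eq. (2) gives
$$\frac\tau{1-q}\ge(1+\varepsilon)\log(NP),\qquad2\tau\ge(1+\varepsilon)\log(N^2P).$$
A union bound shows that, for some $c_0>0$, w.h.p.
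$$\Lambda^\circ_{i\mu}:=1+\chi^2+\alpha_{i\mu}+\chi\sigma_{i\mu}\omega_\mu\ge c_0,\qquad2+\alpha_{i\mu}+\alpha_{j\mu}\ge c_0 \tag{B2}$$
for all $\mu$ and all $i\ne j$.

**Lemma 3.** *W.h.p., the parallel updates of Step 3 take every sign vector with $o(N)$ errors relative to $\pm\zeta^\mu$ to one with at most one error. If $\beta<1$, no error remains.*

*Proof.* By Eqs. (B1) and (B2), the inequality $\zeta_i^\mu(K\zeta^\mu)_i\ge\kappa c_0/3$ fails at no more than one site of each pattern. If $\chi=0$ it never fails.

Let $y=\zeta^\mu+e$ have $k=o(N)$ errors, on the set $S$. By Eqs. (A1) and (B1),
$$|Ke|\le\big(C\iota+C\|X\|\,\|X_S\|/N\big)|e|=o(\sqrt k).$$
So only $o(k)$ sites have $|(Ke)_i|\ge\kappa c_0/3$. After one update the number of errors is at most $1+k/3$, or at most $k/3$ if $\beta<1$. Iterating proves the claim. ∎

**Lemma 4.** *W.h.p. there is an orthogonal matrix $O$ such that $U=X_{I'}O+O(\iota\sqrt N)$. With $w_\mu=O^{\mathsf T}e_\mu$, we have $T=\sum_\mu w_\mu^{\otimes4}+O(\iota)$ as a $P^2\times P^2$ matrix.*

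*Proof.* Equation (B1), property (P1) and the Davis–Kahan theorem give $V=\sqrt{2/N}\,X_IO+O(\iota)$ for some orthogonal $O$. Hence $U_0=X_{I'}O+O(\iota\sqrt N)$. The whitening matrix in Step 2 is then $\mathbb 1+O(\iota)$, which proves the first claim.

Let $\mathcal W$ be the $P\times M$ matrix with columns $\sqrt{2N}(\kappa M)^{-1}V^{\mathsf T}(s_I^a-\bar s_I)$. Its columns sum to zero, and $\|\mathcal W\|\le C\iota$. Row $i$ of $U_0$ is $y_i=\mathcal W(s_i^a)_a$.

Condition on all hidden vectors $z^a$ and on all spins in $I$. This fixes $\mathcal W$, and the spins in $I'$ remain independent. Equation (A4) gives
$$y_i=Lx_i+f_i+n_i,\qquad f_i=\mathcal W(r_i^a)_a,\qquad n_i=\mathcal W(s_i^a-t_i^a)_a,$$
where the matrix $L$ is fixed by the conditioning and does not depend on $i$. We have $|f_i|\le C\iota\sqrt M\rho^2\le C\eta$. The $n_i$ are independent, centred and sub-Gaussian with constant $C\iota$, so the matrix that they form has norm $O(\iota\sqrt N)$ w.o.p. Comparison with the estimate for $U_0$ gives $L=O^{\mathsf T}+O(\iota)$.

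Let $F$ be symmetric with $\|F\|_{\rm F}=1$. The terms of $y_i^{\mathsf T}Fy_i$ that contain $f_i$ have root mean square $O(\eta)$ over $i\in I'$. To treat the terms containing $n_i$, put $\Sigma=(1-q)\mathcal W\mathcal W^{\mathsf T}$ and
$$\varphi_i=Lx_in_i^{\mathsf T}+n_ix_i^{\mathsf T}L^{\mathsf T}+n_in_i^{\mathsf T}-\Sigma.$$
The conditional covariance of $n_i$ is $\Sigma+O(\rho)$. The conditional variance of $n_i^{\mathsf T}Fn_i$ is at most $C\|\mathcal W^{\mathsf T}F\mathcal W\|_{\rm F}^2\le C\iota^4$. Thus the conditional second moment of $\operatorname{tr}F\varphi_i$ is at most
$$C\big(\iota^2|FLx_i|^2+\iota^4+P\rho^2\big).$$
The average of this bound over $i$ is $O(\iota^2)$.

W.o.p. $|n_i|\le C\sqrt P$, and hence $\|\varphi_i\|_{\rm F}\le CP$. Apply the matrix Chernoff inequality to the operators $\varphi_i\otimes\varphi_i$, truncated at this level. W.h.p., simultaneously for all $F$,
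$$\frac2N\sum_{i\in I'}(\operatorname{tr}F\varphi_i)^2\le C\big(\iota^2+P^2\ell/N\big)=O(\iota^2).$$

The standard deviations over $i\in I'$ of $y_i^{\mathsf T}Fy_i$ and of $x_i^{\mathsf T}L^{\mathsf T}FLx_i$ therefore differ by $O(\iota)$. Whitening changes $F$ by $O(\iota)$ in Frobenius norm. By (P2),
$$\operatorname{Var}_{i\in I'}(U_i^{\mathsf T}FU_i)=2\Big(1-\sum_\mu(w_\mu^{\mathsf T}Fw_\mu)^2\Big)+O(\iota).$$
After whitening, the mean of $U_i^{\mathsf T}FU_i$ is exactly $\operatorname{tr}F$. The quadratic form of $T$ at $F$ is thus $1-\frac12\operatorname{Var}_i(U_i^{\mathsf T}FU_i)$, which equals $\sum_\mu(w_\mu^{\mathsf T}Fw_\mu)^2+O(\iota)$. Both tensors vanish on antisymmetric matrices, so the second claim follows. ∎

We use the following result of Ref. [16]. Suppose that a four-tensor differs from $\sum_{\mu\in S}w_\mu^{\otimes4}$, with orthonormal $w_\mu$, by at most $\epsilon$ in spectral norm as a square matrix. Then a randomized algorithm returns one of the $\pm w_\mu$ with error $O(\epsilon)$, with high probability, in time $P^{O(1+\epsilon)}$. Our tensors are fully symmetric, so the choice of square reshaping is immaterial.

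In each round of Step 3 we run this algorithm $N$ times with $\epsilon=\ell^{-1/4}$. We keep the normalized output $\hat w$ that maximizes $T(\hat w^{\otimes4})$. For unit vectors $w$,
$$T(w^{\otimes4})=\sum_{\mu\in S}(w_\mu\cdot w)^4+o(1)\le\max_{\mu\in S}(w_\mu\cdot w)^2+o(1).$$
So w.o.p. $\hat w=\pm w_\mu+o(1)$ for some $\mu\in S$. Then $K_{\cdot I'}U\hat w=\pm\frac\kappa2\zeta^\mu+o(\sqrt N)$. Its sign has $o(N)$ errors, and Lemma 3 applies.

It remains to check that errors do not accumulate in the subtraction. The matrix of stored columns is within $2\sqrt P$ of the matrix of the corresponding signed patterns. Let $\hat\Omega$ have the subtracted vectors as columns, and let $\Omega$ have the corresponding $\pm w_\mu$. Lemma 4 gives $\|\hat\Omega-\Omega\|=O(\iota)$, uniformly over the rounds. For every diagonal matrix $J$,
$$\|\hat\Omega J\hat\Omega^{\mathsf T}-\Omega J\Omega^{\mathsf T}\|_{\rm F}\le C\iota\|J\|_{\rm F}.$$
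Hence the subtracted tensor is within $O(\iota)$ of the sum of $w_\mu^{\otimes4}$ over the patterns already found. By induction, each round finds a new pattern. This proves the first half of Theorem 1 for $\beta<1$.

## Appendix C: Removing the last error

Let $\beta>1$. Since $\bar s_i=m\zeta_i^1+o(1)$, the first column in Step 4 is exactly $\zeta^1$. The statistic (3) does not depend on the signs of the other columns. We may thus write $Y=X+D$, where the first column of $D$ is zero and every other column has at most one nonzero entry.

**Lemma 5.** *W.h.p., uniformly over such $Y$ and over $\mu\neq1$, we have $\psi_\mu(Y)=\omega_\mu+o(1)$ if column $\mu$ is correct, and $\psi_\mu(Y)=\omega_\mu+2\chi\sigma_{i\mu}+o(1)$ if it has an error at site $i$.*

*Proof.* First take $Y=X$, and write $h=h^X$. The state has weight at least $1/3$, so Gaussian tail bounds for $\xi$ remain valid in it. Since $\beta h_j=\gamma x_j\cdot(z-\xi)-\beta Ps_j/N$, w.o.p.
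$$\beta h_j=\beta m\zeta_j^1+O(\rho),\qquad|\gamma X^{\mathsf T}s-z^1|\le2R. \tag{C1}$$

Under $G$, the conditional mean of $s_j$ given the other spins is $\tanh\beta h_j$. Therefore
$$(s_j-\tanh\beta h_j)\operatorname{sgn}\sum_{k\ne j}\zeta_k^1s_k$$
has $G$-average zero. This function is even w.o.p., and its sign factor equals $1$ w.o.p. in the state. By Lemma 2, the variable
$$\Gamma_\mu=N^{-1/2}\sum_j\zeta_j^\mu(s_j-\tanh\beta h_j)$$
satisfies $\langle\Gamma_\mu\rangle=O(N^{-19})$.

Linearizing with Eq. (C1) gives, w.o.p.,
$$\Gamma_\mu=\text{const}+u_\mu-b\,\zeta^\mu\cdot h/\sqrt N+O(\eta).$$
By (P1), $\zeta^\mu\cdot h/\sqrt N=u_\mu+w\cdot s$ for a fixed vector $w$ with $|w|\le C\rho$. Lemma 1(a) then shows that $\Gamma_\mu-(1-b)\tilde u_\mu$ is within $C\eta$ of a constant w.o.p. This variable is always $O(\sqrt N)$, and its mean is $O(N^{-19})$. By truncation and Hoeffding's inequality, its sample average is $O(\eta\sqrt{\ell/M})=o(N^{-1/2})$ w.h.p. Hence
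$$\psi_\mu(X)=\frac{\sqrt N(1-b)\sqrt v}{b\sqrt{1-q}}\,\overline{B_\mu}+o(1)=\omega_\mu+o(1).$$

For general $Y$, put $d=D^{\mathsf T}s$, so that $|d|\le2\sqrt P$. The diagonal of $YY^{\mathsf T}$ equals that of $XX^{\mathsf T}$, and therefore
$$h^Y-h=Xd/N+DY^{\mathsf T}s/N.$$
The first column of $D$ is zero, so by Eq. (C1) the second term has $\ell_1$ norm $O(\sqrt P\rho)$. The first term has entries $O(P/N)$ and $\ell_1$ norm $O(\sqrt P)$. Linearizing again,
$$\sum_j\zeta_j^\mu\big(\tanh\beta h_j^Y-\tanh\beta h_j\big)=b\,(Qd)_\mu+O(\eta)=b\,d_\mu+O(\eta).$$
If column $\mu$ is correct, then $d_\mu=0$. If it has an error at $i$, then $\overline{d_\mu}=-2m\sigma_{i\mu}+o(1)$. In the latter case, replacing the prefactor $\zeta_i^\mu$ by $Y_{i\mu}$ changes $\psi_\mu$ by $o(1)$, because $\bar s_i$ and $\tanh\beta h_i^Y$ both equal $m\zeta_i^1+o(1)$. The lemma follows. ∎

If column $\mu$ is correct, Eqs. (B1) and (B2) give $\Lambda_{i\mu}(Y)=\Lambda^\circ_{i\mu}+o(1)>0$ for all $i$. Nothing is flipped.

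Suppose instead that the column has an error at $i$. The diagonal of $K$ vanishes and its other entries are $o(1)$. Hence
$$\Lambda_{i\mu}(Y)=-\Lambda^\circ_{i\mu}+o(1)<0,$$
$$\Lambda_{j\mu}(Y)=\Lambda^\circ_{j\mu}+2\chi^2\sigma_{i\mu}\sigma_{j\mu}+o(1)\qquad(j\ne i).$$
If $\sigma_{j\mu}=\sigma_{i\mu}$, the second quantity is positive. If $\sigma_{j\mu}=-\sigma_{i\mu}$, Eq. (B2) gives
$$\Lambda_{j\mu}(Y)-\Lambda_{i\mu}(Y)=2+\alpha_{i\mu}+\alpha_{j\mu}+o(1)>0.$$
Step 4 therefore flips exactly the wrong entry. This completes the first half of Theorem 1.

## Appendix D: Failure below the threshold

Fewer samples cannot help, so we take $M=\lfloor(1-\varepsilon)M_*\rfloor$. We show that some nearby pattern matrix is much more likely than $X$.

We use only the columns $\mu\neq1$ with $|g_{1\mu}|\le1/\ell$. By (P3) there are at least $cP/\ell$ of them, and in each the sign $\sigma_{i\mu}$ takes both values at least $N/3$ times. Consider two families of moves $f$ within such a column:

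* *single moves* flip one entry with $\sigma_{i\mu}=1$;
* *pair moves* flip two entries with opposite values of $\sigma_{i\mu}$.

A move changes the logarithm of the unnormalized Boltzmann weight by the bounded even function
$$\Theta_f(s)=-\frac{2\beta}{\sqrt N}\,u_\mu\sum_{i\in f}\zeta_i^\mu s_i+O(1/N). \tag{D1}$$
By Lemma 1(c), $\langle u_\mu\rangle=o(1)$. So $\sqrt N\Theta_f$ has bounded sub-Gaussian norm, and in $L^2$
$$\sqrt N\,\Theta_f=-2\beta\sqrt v\sum_{i\in f}\big(\sqrt{1-q}\,A_{i\mu}+m\sigma_{i\mu}B_\mu\big)+o(1). \tag{D2}$$

The partition function is multiplied by the $G$-average of $e^{\Theta_f}$. By Appendix A, this average is $\langle e^{\Theta_f}\rangle+O(N^{-20})$. Its logarithm is $\langle\Theta_f\rangle+\frac12\operatorname{Var}\Theta_f+O(N^{-3/2})$. The likelihood ratio $L_f$ of the modified patterns to the true ones therefore satisfies
$$\log L_f=S_fZ_f-\tfrac12S_f^2+o(1),\qquad S_f^2=M\operatorname{Var}\Theta_f,\qquad Z_f=\frac1{S_f}\sum_a\tilde\Theta_f(s^a). \tag{D3}$$
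By Lemma 1(d), $S_f^2=(1+o(1))\,8\tau/(1-q)$ for single moves, and $S_f^2=(1+o(1))\,16\tau$ for pair moves.

If the first term attains the maximum in Eq. (2), use single moves and set $\mathcal N=NP$. Otherwise use pair moves and set $\mathcal N=N^2P$. In either case
$$(S_f/2)^2=(1-\varepsilon+o(1))\,2\log\mathcal N. \tag{D4}$$

We claim that for every fixed $0<\varepsilon'<1$, w.h.p.
$$\max_fZ_f\ge\sqrt{2(1-\varepsilon')\log\mathcal N}-o(\sqrt\ell). \tag{D5}$$
Let $a_{i\mu}$ and $a_\mu$ be independent standard Gaussians. By Eq. (D2), the covariances of the $Z_f$ agree, up to $o(1)$ in each entry, with those of
$$Z_f^\circ=\sqrt{1-q}\,a_{i\mu}+\sqrt q\,a_\mu\quad\text{(single moves)},\qquad Z^\circ_f=\frac{a_{i\mu}+a_{j\mu}}{\sqrt2}\quad\text{(pair moves)}.$$
We first prove Eq. (D5) for $Z^\circ$, whose columns are independent. Put $y=\sqrt{2(1-\varepsilon')\log\mathcal N}$.

For pair moves, require that each of the two sign classes in a column contain a site with $a_{i\mu}\ge y/\sqrt2$. This has probability at least $c\min\{1,\,N^{2\varepsilon'}/(P\ell)\}$.

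For single moves, require $a_\mu\ge\sqrt q\,y$, and $a_{i\mu}\ge\sqrt{1-q}\,y$ for some admissible site $i$. This has probability at least
$$c\min\big\{\mathbb P(a_\mu\ge\sqrt q\,y),\ N^{\varepsilon'}/(P\ell)\big\}.$$
If $q=0$, the first entry is $1/2$. If $q>0$, single moves are used only when $q\log(NP)\le\frac12\log P$. Then $P\ge N^{2q}$, and the first entry is at least $c(P\ell)^{-1/2}$.

In all cases, the probability times $cP/\ell$ tends to infinity. So $\max_fZ_f^\circ\ge y$ w.h.p.

Three standard results transfer this bound to $Z$.

* A maximum of Gaussians with bounded variances has fluctuations of order at most one around its mean [22].
* Suppose two centred Gaussian vectors of dimension $p$ have covariances that differ entrywise by at most $\Delta$. Then their expected maxima differ by at most $2\sqrt{\Delta\log p}$ [24]. Here this is $o(\sqrt\ell)$.
* Consider a normalized sum of $M$ independent centred vectors of dimension $p$, whose coordinates have unit variance and bounded sub-exponential norm. The distribution function of its largest coordinate is within $C(\log^7(pM)/M)^{1/6}$ of that for the Gaussian vector with the same covariance [23]. Here $p\le N^3$, so this error tends to zero.

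This proves Eq. (D5). Taking $\varepsilon'=\varepsilon/2$ and using Eqs. (D3) and (D4), we find that w.h.p. some move has $L_f\ge N^c$.

Let $[X]$ be the class of $X$ under permutations and sign changes of the columns. By (P3), the modified matrix belongs to a different class, and both classes have $2^PP!$ elements. The posterior probability $\pi([X])$ is therefore at most $1/L_f$, and it tends to zero in probability.

Given the data, an estimator succeeds with probability equal to the posterior mass of its output. For every $t>0$, its overall success probability is thus at most
$$\mathbb P\big(\pi([X])\ge t\big)+t. \tag{D6}$$
Letting $N\to\infty$ and then $t\to0$ proves the second half of Theorem 1.

## Appendix E: Equally sampled states

By Eq. (A5) and (P3), every state has weight at least $e^{-CP}$. The weight outside all states is at most $e^{-cR^2}$. By Lemma 1(a), the event $\zeta^\mu\cdot s\ge mN/2$ holds in the state at $z^\mu$, and fails in each other state, except with probability $e^{-cN}$.

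Conditioning $G$ on this event thus gives the state at $z^\mu$, up to $e^{-cR^2}$ in total variation. The same is true if the cutoff is shifted by a constant. We may therefore draw the samples of group $\mu$ from that state. Given the hidden vectors, the variables $\zeta_i^\mu s_i^a$ in group $\mu$ are then independent, and w.o.p. their means are $m+O(\rho)$.

W.o.p., the overlap of two samples is $N(q+o(1))$ within a group and $o(N)$ between groups. A cutoff at $qN/2$ identifies the groups. Chernoff's bound with parameter $\beta m$ shows that the majority vote in a group is wrong at a given site with probability at most $(\sqrt{1-q}+O(\rho))^n$. For $n=\lceil(1+\varepsilon)n_*\rceil$ this is $o(1/(NP))$, which proves the first assertion of Theorem 2.

For the converse, take $n=\lfloor(1-\varepsilon)n_*\rfloor$ and reveal the labels. Let $f$ flip any single entry $(i,\mu)$. The flip shifts a cutoff by at most $2$. A sample in group $\nu$ therefore contributes $\Theta_f-\log\langle e^{\Theta_f}\rangle_\nu+O(N^{-20})$ to $\log L_f$. Here $\Theta_f$ is given by Eq. (D1), and $\langle\cdot\rangle_\nu$ is the state at $z^\nu$.

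For $\nu\ne\mu$, Lemma 1 and (P3) show that $\Theta_f$ has sub-Gaussian norm $O(\sqrt{\ell/N})$. W.o.p. these groups together contribute
$$O\big(\ell\sqrt{nP/N}+nP\ell/N\big)=o(1).$$
In group $\mu$ we have $\Theta_f=-2\beta m\,\zeta_i^\mu s_i+O(\rho)$ w.o.p., and $\langle e^{\Theta_f}\rangle_\mu=1+O(\rho)$. Hence
$$\log L_f=-2\beta m\sum_{a\in\text{group }\mu}\zeta_i^\mu s_i^a+o(1).$$

By Stirling's formula, the last sum is below $-\varepsilon'n$ with conditional probability at least $(1-q)^{n/2}e^{-C\varepsilon'n-o(n)}$. For small fixed $\varepsilon'$, this exceeds $(NP)^{-1+\varepsilon/2}$. The $NP$ sums are conditionally independent, so w.h.p. some $L_f$ is at least $N^c$.

With the labels revealed, the other members of $[X]$ have likelihood zero w.h.p. Thus $\pi([X])\le N^{-c}$ w.h.p., and Eq. (D6) completes the proof of Theorem 2.
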